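\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Tame limit cycles of quadratic vector fields]
{A short proof of the Ilyashenko--Llibre estimate for tame limit cycles
of quadratic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ilyashenko and Llibre bounded explicitly the number of limit cycles of a
quadratic vector field that stay away from singular points and infinity,
when the field is close neither to a center nor to a field with a line of
singular points. Their proof depends on a long computer calculation of the
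seven--jet of the Poincar\'e map. We give a short proof that can be checked
by hand. The calculation is replaced by one linear recurrence for the moments
of an orbit, and the geometric part by the study of one extremal point of a
cycle.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The second part of Hilbert's 16th problem \cite{Hi} concerns {\it the number
and position of the limit cycles of a planar polynomial vector field of given
degree}. Bam\'on \cite{Bam} showed that this number is finite for each
quadratic field. A recent preprint \cite{OA} announces a uniform bound in
every degree, without an explicit value. Explicit bounds are known for
restricted versions of the problem, in which the estimate may depend on
additional parameters. Ilyashenko \cite{Il} obtained one for Abel equations,
Ilyashenko and Panov \cite{IP} for Li\'enard equations, and Ilyashenko and
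Llibre \cite{IL} for quadratic fields distant from centers. Fishkin \cite{Fi}
treated quadratic fields with a perturbed center.

Here we give {\it a short proof of the theorem of \cite{IL} that needs no
computer}. We begin with the definitions of that paper.

\subsection{Normalized quadratic vector fields}

Let $z=x+iy$. A quadratic field with a focus at the origin can be brought to
the form
\begin{equation}\label{eq:v}
\dot z=v(z)=\mu z+Q(z),\qquad Q(z)=Az^2+Bz\bar z+C\bar z^2,\qquad
\mu=\lambda+i,
\end{equation}
where
$$
\lambda\ge0,\qquad |A|\le1,\qquad |B|\le2,\qquad |C|\le1,
$$
and one of the equalities $A=1$, $B=2$, $C=1$ holds. It is then called
\emph{normalized}. As in \cite[\S1.1]{IL}, the limit cycles under
consideration are always those that surround the origin.

\subsection{Center conditions}

Put
\begin{align*}
g_1&=\lambda, & g_3&=\im[(2A+\bar B)(A-2\bar B)\bar BC],\\
g_2&=\im(AB), & g_4&=\im[(2A+\bar B)(|B|^2-|C|^2)\bar B^2C].
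\end{align*}
Up to constant factors, these are the focal values of Bautin \cite{Ba} in the
form given by \.Zo\l\c{a}dek \cite{Zo}. They vanish together exactly when the
origin is a center, although we shall not use this fact.

\begin{Def}
The field $v$ is \emph{$\sigma$--distant from centers} if
$\sum_{j=1}^4|g_j|\ge\sigma$.
\end{Def}

\subsection{Tame limit cycles}

\begin{Def}
A limit cycle is \emph{$\delta$--tame} if it lies in the disc
$|z|\le\delta^{-1}$ and its distance to every singular point
$(x,y)\in\C^2\setminus\{0\}$ of $v$ is at least $\delta$.
\end{Def}

\subsection{Singular quadratic vector fields}

The \emph{singular} fields are $\mu z(1+\alpha z+\bar\alpha\bar z)$,
$\alpha\ne0$. They have a line of singular points.

\begin{Def}
The field $v$ is \emph{$\kappa$--distant from singular quadratic vector
fields} if
\begin{equation}\label{eq:kappa}
|B-\bar A\mu/\bar\mu|^2+|C|^2>\kappa^2 .
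\end{equation}
\end{Def}

For $A=1$ this is the condition of \cite{IL}. If $B=2$ or $C=1$, the left side
is at least $1$, so no such field is excluded when $\kappa<1$.

A rotation of the plane multiplies $A,B,C$ by
$e^{i\varphi},e^{-i\varphi},e^{-3i\varphi}$ and respects all three
definitions. The equalities $A=1$, $B=2$, $C=1$ play no further role, so we
may rotate freely.

\subsection{Main result}

\begin{Thm}[Main Theorem, \cite{IL}]\label{thm:main}
Let $\delta,\sigma,\kappa\in(0,0.1)$. If a normalized quadratic vector field
is $\sigma$--distant from centers and $\kappa$--distant from singular
quadratic vector fields, then it has at most
$$
|\log\sigma|\exp\bigl(\exp(10^{25}\delta^{-31}\kappa^{-2})\bigr)
$$
$\delta$--tame limit cycles.
\end{Thm}

We keep the scheme of \cite{Il,IP,IL}: the Poincar\'e map is continued to a
complex domain, and zeros are counted by comparing an upper and a lower
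estimate. Three steps become simpler.

First, the lower estimate of \cite{IL} distinguishes four ranges of $\lambda$.
It rests on a machine computation of the seven--jet of the Poincar\'e map,
with intermediate formulas of up to 42 pages, and on the decomposition of this
jet in the ideal of the $g_j$. We use instead ten instances of the linear
relation \eqref{eq:rec}, and there are no cases. This is the main new point.

Second, to keep the cycles away from the isocline $\dot\theta=0$, \cite{IL}
constructs a curve without contact along it. We only examine the point of the
cycle where $\dot\theta/r$ is least.

Third, we pass to an Abel equation by the substitution of Cherkas \cite{Ch}.
One application of the Gronwall inequality then gives the whole complex
domain, including a neighborhood of the origin.

The only fact that we quote about quadratic fields is classical: {\it each of
their closed orbits bounds a convex region} \cite{Co}. In
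Subsection~\ref{sub:single}, which is not needed for Theorem~\ref{thm:main},
we show that the bound can be lowered to
$|\log\sigma|\exp(10^{44}\delta^{-52}\kappa^{-5})$.

\subsection{Growth--and--Zeros Theorem}

We use the following form of a theorem of Ilyashenko and Yakovenko
\cite{IY}, see also \cite{Il}, and recall the standard proof.

\begin{Thm}\label{thm:gz}
Let $U\subset\C$ be a bounded simply connected domain, $K\subset U$ a real
segment, and $I=\int_K dx/\dist(x,\partial U)$. Let $\Phi$ be holomorphic in
$U$, with $|\Phi|\le M$ and $\max_K|\Phi|\ge M_0>0$. Then $\Phi$ has at most
$e^{2I}\log(M/M_0)$ zeros in $K$.
\end{Thm}

\begin{proof}
Let $\psi$ map $U$ conformally onto the unit disc and vanish at a point of $K$
where $|\Phi|\ge M_0$. By the Schwarz--Pick lemma,
$|\psi'(x)|/(1-|\psi(x)|^2)\le1/\dist(x,\partial U)$. Hence
$|\psi|\le\tanh I\le\exp(-e^{-2I})$ on $K$. If $K$ contains $N$ zeros,
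Jensen's inequality for $\Phi\circ\psi^{-1}$ gives $M_0\le M\exp(-Ne^{-2I})$.
\end{proof}

We apply this theorem to the logarithm of the derivative of the Poincar\'e
map. Section~\ref{sec:low} provides $M_0$, and Section~\ref{sec:up} provides
$U$ and $M$.

\section{The lower estimate}\label{sec:low}

\subsection{Polar coordinates and the Abel equation}

Write
$$
Ae^{i\theta}+Be^{-i\theta}+Ce^{-3i\theta}=f(\theta)+ig(\theta),\qquad
H=\lambda g-f,
$$
with $f,g$ real. Then $|f|,|g|\le4$ and $|g'|\le6$. For $z=re^{i\theta}$,
equation \eqref{eq:v} reads
\begin{equation}\label{eq:polar}
\dot r=r(\lambda+rf),\qquad \dot\theta=1+rg .
\end{equation}
Where $\dot\theta>0$, the function $u=\dot\theta/r=1/r+g$ satisfies
\begin{equation}\label{eq:u}
\frac{du}{d\theta}=g'-\frac{\lambda}{r}+\frac{H}{ru}.
\end{equation}
Since $1/r=u-g$, the Cherkas variable $\rho=1/u$ satisfies
\begin{equation}\label{eq:abel}
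\frac{d\rho}{d\theta}=F(\theta,\rho):=
\lambda\rho-(g'+\lambda g+H)\rho^2+gH\rho^3 .
\end{equation}

As $g(\theta+\pi)=-g(\theta)$, we can fix $\theta_0$ with $g(\theta_0)=0$. On
the ray $\theta=\theta_0$ we have $\dot\theta=1$ and $\rho=r$. Let
$\rho(\theta,w)$ be the solution of \eqref{eq:abel} with
$\rho(\theta_0,w)=w\in\C$. Whenever it exists on $[\theta_0,\theta_0+2\pi]$,
put
$$
P(w)=\rho(\theta_0+2\pi,w),\qquad
\Phi(w)=\int_{\theta_0}^{\theta_0+2\pi}F_\rho(\theta,\rho(\theta,w))\,d\theta .
$$
These functions are holomorphic, $P'=e^{\Phi}$, $P(0)=0$ and
$\Phi(0)=2\pi\lambda$.

\begin{Lem}[First Main Lemma]\label{lem:low}
Let $v$ be $\sigma$--distant from centers and $0<s\le10^{-20}\sigma$. If
$\Phi$ is defined on $[0,s]$, then $\max_{[0,s]}|\Phi|\ge s^{16}$.
\end{Lem}

The proof takes the rest of this section. We assume that $|\Phi|<s^{16}$ on
$[0,s]$ and show that $\sum|g_j|<\sigma$. To keep the constants explicit, we
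write $O_j(X)$ for a quantity of modulus at most $10^jX$.

\subsection{Moments of an arc of an orbit}

By assumption, $2\pi\lambda<s^{16}$. Rotate the plane so that $D=2A+\bar B$ is
real and nonnegative. Then
\begin{equation}\label{eq:div}
\dv v=2\lambda+2Dx,\qquad \im A=\tfrac12\im B,\qquad g_2=\tfrac12D\im B .
\end{equation}
Since $|g_2|\le D$, $|g_3|\le10D$ and $|g_4|\le16D$, we have
$D\ge\sigma/30\ge10s$.

For $\xi\in[s^5,s]$, let $z(t)$, $0\le t\le T$, be the arc of the orbit that
starts at $\xi e^{i\theta_0}$ and makes one turn. As long as $r\le2\xi$,
\eqref{eq:polar} gives $|d\log r/d\theta|\le9\xi$ and
$|\log\dot\theta|\le9\xi$. So the arc exists, ends at $P(\xi)e^{i\theta_0}$,
and satisfies $|\log(r/\xi)|\le57\xi$ and $T\le7$. For a real $k$ with
$|k|\le12$, put
$$
\tau(t)=\int_0^tx\,dt,\qquad
Z_{mn}=\overline{Z_{nm}}=\int_0^Tz^m\bar z^ne^{-k\tau}\,dt .
$$
Here $|\tau|\le14\xi$. For $m+n\le6$ the form under the last integral is
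therefore $\xi^{m+n}e^{i(m-n)\theta}(1+O_3(\xi))\,d\theta$, and
\begin{equation}\label{eq:circle}
Z_{mm}=2\pi\xi^{2m}+O_4(\xi^{2m+1}),\qquad
Z_{mn}=O_4(\xi^{m+n+1})\quad(m\ne n).
\end{equation}

The component of $v$ normal to the ray $\theta=\theta_0$ equals $r$. Hence
Liouville's formula gives
$$
2\lambda T+2D\tau(T)=\int_0^T\dv v\,dt=\log P'(\xi)+\log\frac{P(\xi)}{\xi}.
$$
(The link between the divergence and the focal values is well known, see for
instance \cite{GL}.) By the mean value theorem, both logarithms are values of
$\Phi$ on $[0,s]$. As $D\ge10s$, we conclude that both $z$ and $\tau$ almost
return to their initial values:
\begin{equation}\label{eq:closed}
|z(T)-z(0)|\le s^{15},\qquad |\tau(T)|\le s^{15}.
\end{equation}

\subsection{The second center condition}

Take $\xi=s^5$ and $k=0$. Integration of \eqref{eq:v} gives
$$
z(T)-z(0)=\mu Z_{10}+AZ_{20}+BZ_{11}+CZ_{02},
$$
and $\re Z_{10}=\tau(T)$. By \eqref{eq:circle} and \eqref{eq:closed}, the
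imaginary part of this equality yields
$2\pi s^{10}|\im B|\le5\cdot10^4s^{15}$. Thus $\im B$ and $\im A$ are
$O_4(s^5)$. Put
\begin{gather*}
a=\re(A-2B),\qquad b=\re B,\qquad c=\im C,\\
G_3=abc,\qquad G_4=(b^2-|C|^2)b^2c .
\end{gather*}
Then $|a|\le5$, $|b|\le2$, $|c|\le1$, $D\le4$, and
\begin{equation}\label{eq:g}
g_2=O_6(s^5),\qquad g_3=DG_3+O_6(s^5),\qquad g_4=DG_4+O_6(s^5).
\end{equation}
It remains to prove that $G_3$ and $G_4$ are small.

\subsection{A recurrence for the moments}

From now on $\xi\in\{s/2,s\}$ and
$$
k=4(a+b)=4\re(A-B).
$$
This choice of $k$ makes the factors $ab$ and $b^2-|C|^2$ of $G_3$ and $G_4$
appear already in \eqref{eq:key} below. Along the arc,
$$
\dot z=iz+(a+2b)z^2+bz\bar z+C\bar z^2+O_5(s^7),\qquad
k\dot\tau=2(a+b)(z+\bar z).
$$
Integrate the derivative of $z^m\bar z^ne^{-k\tau}$ over $[0,T]$, for
$1\le m+n\le5$. The boundary term is $O_1(s^{15})$ by \eqref{eq:closed}, so
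\begin{equation}\label{eq:rec}
\begin{split}
i(m-n)Z_{mn}&+\bigl[(m-2)a+(2m+n-2)b\bigr]Z_{m+1,n}\\
&+\bigl[(n-2)a+(2n+m-2)b\bigr]Z_{m,n+1}\\
&+mCZ_{m-1,n+2}+n\bar CZ_{m+2,n-1}=O_6(s^7).
\end{split}
\end{equation}
Terms with a negative index have coefficient zero. We call this relation
$(m,n)$.

The imaginary part of $(1,0)$ and the relations $(2,0)$, $(1,1)$ state that,
up to $O_6(s^7)$,
\begin{align*}
\re Z_{10}&=\im\bigl[(a+\bar C)Z_{20}\bigr],\\
Z_{20}&=i\bigl(bZ_{30}-aZ_{21}+C\overline{Z_{21}}\bigr),\\
\re(\bar CZ_{30})&=(a-b)\re Z_{21}.
\end{align*}
Moreover, $\re Z_{10}=\int_0^{\tau(T)}e^{-k\tau}d\tau=O_1(s^{15})$.
Substituting the second line into the first and using the third, we get
\begin{equation}\label{eq:key}
ab\,\re Z_{30}=\bigl(b^2-|C|^2+a(a-b)\bigr)\re Z_{21}+O_7(s^7).
\end{equation}

\subsection{The last two center conditions}

We find the two moments in \eqref{eq:key} by descending from degree $m+n=6$.
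In \eqref{eq:rec} the moduli of the coefficients after the first add up to
less than $60$, so a step multiplies the error by less than $100$. Put
$J=2\pi\xi^6$.

By \eqref{eq:circle}, up to $O_4(s^7)$ we have $Z_{33}=J$, and the other
moments of degree six vanish. Relations $(5,0)$, $(4,1)$, $(3,2)$ then give,
up to $O_7(s^7)$,
$$
Z_{50}=0,\qquad Z_{41}=\tfrac43iCJ,\qquad Z_{32}=5ibJ .
$$
Relations $(4,0)$, $(3,1)$ give, up to $O_9(s^7)$,
\begin{align*}
Z_{40}&=\tfrac i4\bigl[2(b-a)Z_{41}+4CZ_{32}\bigr]=\tfrac13(2a-17b)CJ,\\
Z_{31}&=\tfrac i2\bigl[(a+5b)Z_{41}+(3b-a)Z_{32}+3C\overline{Z_{32}}\bigr]\\
&=\tfrac16(25b-4a)CJ+\tfrac52b(a-3b)J .
\end{align*}
The imaginary parts of both results are multiples of $cJ$, and $Z_{22}$ is
real. So the imaginary parts of $(3,0)$, $(2,1)$ give, up to $O_{11}(s^7)$,
\begin{align*}
\re Z_{30}&=-cZ_{22}-\tfrac13\im\bigl[(a+4b)Z_{40}+(b-2a)Z_{31}\bigr]
=-c\bigl(2\pi\xi^4+O_5(\xi^5)\bigr),\\
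\re Z_{21}&=-\im\bigl[3bZ_{31}+2C\overline{Z_{31}}+\bar CZ_{40}\bigr]
=\bigl(\tfrac52b-3a\bigr)bcJ .
\end{align*}
Insert these values in \eqref{eq:key}, note that
$$
\bigl(b^2-|C|^2+a(a-b)\bigr)\bigl(\tfrac52b-3a\bigr)bc=\tfrac52G_4+O_3(|G_3|),
$$
and divide by $2\pi\xi^4$. The result is
$$
G_3\bigl(1+O_5(s)\bigr)+\tfrac52G_4\xi^2=O_{14}(s^3).
$$
As $|G_4|\le16$, it follows that $|G_3|\le41s^2$, and then that
$G_3+\frac52G_4\xi^2=O_{15}(s^3)$. Subtracting this equality for $\xi=s/2$
from the one for $\xi=s$, we obtain $G_4=O_{16}(s)$. Now \eqref{eq:g} and
$\lambda<s^{16}$ give $\sum|g_j|\le10^{17}s<\sigma$. This contradiction proves
Lemma~\ref{lem:low}. \qed

\section{The upper estimate}\label{sec:up}

\subsection{The universal gap}

The next lemma is a version of the Second Main Lemma of \cite{IL}. From that
paper we take the idea of bounding the mean square of $H$ from below and of
relating the complex roots of $H$ to singular points.

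\begin{Lem}[Second Main Lemma]\label{lem:gap}
Let $v$ be $\kappa$--distant from singular quadratic vector fields, and let
$\gamma$ be a $\delta$--tame limit cycle of $v$. Then $\lambda\le4/\delta$,
and on $\gamma$
$$
0<\rho\le R:=10^7\delta^{-10}\kappa^{-1}.
$$
\end{Lem}

\begin{proof}
At a point of $\gamma$ where $\dot r=0$ we have $\lambda=-rf\le4/\delta$. The
cycle bounds a convex region, so none of its tangents passes through the
origin, and $\dot\theta\ne0$ on $\gamma$. Since $\dot\theta=1$ for
$\theta=\theta_0$, we have $u>0$ on $\gamma$.

Rotate the plane so that the minimum of $u$ on $\gamma$ is attained at a point
$(x,y)=(r,0)$, $r>0$. Suppose that $u<1/R$ there. At this point
$du/d\theta=0$, so by \eqref{eq:u}
\begin{equation}\label{eq:H0}
|H(0)|=u\,|\lambda-rg'(0)|\le10u/\delta<10^{-6}\delta^9\kappa .
\end{equation}
We shall find a singular point near $(r,0)$. Write
$$
Q(1+i\zeta)=(A+B+C)+2i(A-C)\zeta+(B-A-C)\zeta^2=q_1(\zeta)+iq_2(\zeta)
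$$
for real $\zeta$. The real polynomials $q_1,q_2$ have coefficients of modulus
at most $4$. On the complex line $y=\zeta x$, $\zeta\in\C$, the field is
\begin{equation}\label{eq:line}
\dot x=x\bigl(\lambda-\zeta+xq_1(\zeta)\bigr),\qquad
\dot y=x\bigl(1+\lambda\zeta+xq_2(\zeta)\bigr).
\end{equation}
The polynomial $p=(\lambda-\zeta)q_2-(1+\lambda\zeta)q_1$ has degree at most
three, and $H(\theta)=p(\tan\theta)\cos^3\theta$.

We claim that $p$ has a root in the disc $|\zeta|\le\eta:=\delta^3/20$.
Otherwise $H(\theta)=H(0)\prod_{j=1}^3(\cos\theta-c_j\sin\theta)$ with
$|c_j|<1/\eta$, and \eqref{eq:H0} gives $|H|\le(2/\eta)^3|H(0)|<\kappa/10$ for
all real $\theta$. But
$$
H=\im\bigl[\bar\mu(f+ig)\bigr]
=\im\bigl[\bar\mu(B-\bar A\mu/\bar\mu)e^{-i\theta}+\bar\mu Ce^{-3i\theta}\bigr],
$$
so the mean value of $H^2$ exceeds $\kappa^2/2$ by \eqref{eq:kappa}. This
proves the claim.

Let $\zeta$ be such a root. Since $q_2(0)=g(0)=u-1/r$ and $u<\eta$,
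$$
|1+rq_2(\zeta)|\le r(u+8\eta)\le9\eta/\delta,\qquad
|\lambda\zeta|\le4\eta/\delta .
$$
Hence $x_*=-(1+\lambda\zeta)/q_2(\zeta)$ is well defined and
$|x_*/r-1|\le14\eta/\delta=0.7\delta^2$. By \eqref{eq:line} and $p(\zeta)=0$,
the point $(x_*,\zeta x_*)\ne0$ is singular. Its distance to $(r,0)$ is at
most $0.7\delta+2\eta/\delta<\delta$, which is impossible for a $\delta$--tame
cycle.
\end{proof}

\subsection{The segment $K$ and the domain $U$}

Let $v$ be as in Theorem~\ref{thm:main}, and take any $N\ge1$ of its
$\delta$--tame limit cycles. By Lemma~\ref{lem:gap} they are periodic
solutions of \eqref{eq:abel} with values in $(0,R]$. Their initial values
$0<x_1<\dots<x_N\le1/\delta$ are fixed points of $P$. A solution that starts
in $[0,x_N]$ is trapped between $0$ and the outermost cycle, so it stays in
$[0,R]$. Since also $P(0)=0$, Rolle's theorem gives $N$ points of $[0,x_N]$
where $P'=1$, that is, $\Phi=0$.

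From $\lambda\le4/\delta$ we get $|H|\le17/\delta$. Hence, for complex $\rho$
with $|\rho|\le2R$,
$$
|F_\rho|\le\frac{4+136R+816R^2}{\delta}\le
L:=\frac{10^3R^2}{\delta}=10^{17}\delta^{-21}\kappa^{-2}.
$$
Put $\e=e^{-2\pi L}$ and $K=[0,x_N+\e]$. Let $U$ be the $2\e$--neighborhood of
$[0,x_N]$ in $\C$. By the Gronwall inequality, a solution that starts in $U$
stays for a full turn within distance $2$ of one that starts in $[0,x_N]$. In
particular it stays in the disc $|\rho|<2R$. So $\Phi$ is holomorphic in $U$,
and $|\Phi|\le M:=2\pi L$ there.

\subsection{The final estimate}

Lemma~\ref{lem:low} with $s=\sigma\e$ gives
$\max_K|\Phi|\ge M_0:=(\sigma\e)^{16}$. Since $|\log\sigma|>2$,
$$
\log(M/M_0)=\log(2\pi L)+32\pi L+16|\log\sigma|\le100L|\log\sigma| .
$$
Also $I\le(x_N+\e)/\e\le2\delta^{-1}e^{2\pi L}$. By Theorem~\ref{thm:gz},
$$
N\le100L|\log\sigma|\exp\bigl(4\delta^{-1}e^{2\pi L}\bigr)
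\le|\log\sigma|\exp(\exp(10L)).
$$
As $10L=10^{18}\delta^{-21}\kappa^{-2}<10^{25}\delta^{-31}\kappa^{-2}$,
Theorem~\ref{thm:main} is proved. \qed

\subsection{A complement: removing one exponential}\label{sub:single}

The domain $U$ need not be thin along all of $K$. For $x\in K$ let
$Y(\theta,x)=\partial\rho(\theta,x)/\partial x>0$, and let $Y^*(x)$ be its
maximum over one turn. From $|Y_\theta|\le LY$ we get
$Y^*\le1+L\int Y\,d\theta$. Moreover $\int_KY\,dx=\rho(\theta,x_N+\e)\le R+2$
for each $\theta$. Therefore $\int_KY^*dx\le7LR$.

For $|\rho|\le2R$ we also have $|F_{\rho\rho}|\le L$. Let
$\Delta=\rho(\theta,w)-\rho(\theta,x)$, $w\ne x$. As long as
$|\Delta|\le1/(10L)$, we have
$|\Delta_\theta/\Delta-Y_\theta/Y|\le L|\Delta|\le1/10$, and so
$|\Delta|\le2Y^*(x)|w-x|$. If $|w-x|<1/(20LY^*(x))$, these inequalities
persist for the whole turn.

We may thus take for $U$ the union of these discs over $x\in K$. It is simply
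connected, because it retracts vertically onto an interval. The numbers $M$
and $M_0$ do not change, while now $I\le140L^2R$. Theorem~\ref{thm:gz} gives
$$
N\le100L|\log\sigma|\exp(280L^2R)
\le|\log\sigma|\exp\bigl(10^{44}\delta^{-52}\kappa^{-5}\bigr).
$$

\end{document}
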